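\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{question}[subsubsection]{Question}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{condition}[subsubsection]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
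\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Gs}{\Gamma_{\mathrm{sp}}}

\begin{document}

\title{On the Beilinson-Hodge conjecture for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amended Beilinson-Hodge conjecture predicts that
$$
H^q_M(F,\Q(p))\to \Hom_{\rm MHS}(\Q(-p),H^q(F,\Q))
$$
is onto for every complex function field $F$. We deduce it, for all $p$ and
$q$, from the usual conjectures on mixed motives, and we also determine the
kernel. For Hodge classes which spread out over $\Qb$, two classical
conjectures on smooth projective varieties over $\Qb$ suffice. An
unconditional example shows that for $p=q\geq 3$ the generic point cannot be
avoided, even on rational varieties.
\end{abstract}

\maketitle
\tableofcontents

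\section*{Introduction}

Let $F$ be the function field of a smooth connected complex variety, and let
$H^q(F,\Q)$ be the limit of $H^q(V,\Q)$ over the dense open subsets $V$. The
amended Beilinson-Hodge conjecture (\cite{Be1}, \cite[Conjecture~1.2]{JL})
says that the cycle map
$$
\bar c:H^q_M(F,\Q(p))\to \Gamma\bigl(H^q(F,\Q)(p)\bigr),\qquad
\Gamma:=\Hom_{\rm MHS}(\Q,-),
$$
is surjective for all $p\geq 0$ and all $q$. The cases $q=2p$ together are
equivalent to the Hodge conjecture. For $q=p=n$ the prediction is that
logarithmic $n$-forms with periods in $(2\pi i)^n\Q$ are rational combinations
of forms $d\log f_1\wedge\dots\wedge d\log f_n$ with $f_i\in F^*$.

For $p=q=2$ the conjecture amounts to the injectivity of the regulator on
indecomposable cycles (\cite{Ch}, \cite{JL}, \cite{Sa}). Chatzistamatiou
proved this case for varieties with trivial zero cycles, and even for all their
open subsets \cite{Ch}. Other open varieties are treated in \cite{AS} and
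\cite{AK}. In general, the statement with a smooth variety in place of $F$ is
false (\cite[Corollary~9.11]{Ja1}, \cite[\S5]{JL}). For varieties defined over
$\Qb$, M.~Saito derived it from the following two conjectures (\cite{Sa}, see
also \cite{KeL}).
\begin{itemize}
\item[(H)] The Hodge conjecture holds for smooth projective varieties over
$\Qb$.
\item[(R)] For every smooth projective $Y$ over $\Qb$ and all $p,q$, the
regulator $H^q_M(Y,\Q(p))\to H^q_{\mc H}(Y_\C,\Q(p))$ to absolute Hodge
cohomology is injective.
\end{itemize}

Over $\C$ there is a further difficulty, which persists if one grants a good
theory of mixed motives. A Hodge class is then a morphism
$\Q(-p)\to h^q(V)$, and lifting it to motivic cohomology is obstructed in the
groups $\Ext^a(\Q(-p),h^{q+1-a}(V))$ with $a\geq 2$. These groups should
vanish over $\Qb$, but over $\C$ they do not, and Jannsen's counterexample
comes from them. For the amended conjecture to be right, the obstructions have
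to die at the generic point. Evidence for $q=2p-1$ is given in \cite{KaL} and
\cite{JL}.

We make two observations. First, given the motivic $t$-structure, all these
obstruction groups vanish at the generic point
(Theorem~\ref{thm-vanishing}). Second, a class in degree $q$ which is
cohomologically trivial can be recovered from its restriction to a subvariety
of dimension $q-1$ by a finite correspondence
(Proposition~\ref{prop-kernel}).

Let $D^{q,p}(F)\subset H^q_M(F,\Q(p))$ be spanned by the norms, from finite
extensions of $F$, of classes defined over subfields of transcendence degree
$<q$ over $\C$. Let $\Gs\subset\Gamma$ denote the Hodge classes which
\emph{spread out}, that is, which are monodromy invariant in a family over
$\Qb$ having the given variety as geometric generic fibre. The class of any
motivic element spreads out, and every Hodge class is expected to.

\begin{thm*}[cf.~Theorem~\ref{main-thm}]
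Assume {\rm (H)} and {\rm (R)}. For every complex function field $F$, every
$p\geq 0$ and every $q$, the sequence
$$
0\to D^{q,p}(F)\to H^q_M(F,\Q(p))\xrightarrow{\bar c}
\Gs\bigl(H^q(F,\Q)(p)\bigr)\to 0
$$
is exact. If one assumes instead that the motivic $t$-structure exists over
$\C$ and that the Hodge realization is full on its heart, then the sequence is
exact with $\Gamma$ in place of $\Gs$.
\end{thm*}

In particular, the amended conjecture is a consequence of the formalism of
mixed motives. For $p=q=n$ the formalism even yields a presentation of the
Hodge classes in the style of the Bloch-Kato conjecture:
$$
\Gamma\bigl(H^n(F,\Q)(n)\bigr)\cong
\frac{K^M_n(F)\otimes\Q}
{\bigl\langle N_{F'/F}\{f_1,\dots,f_n\}\mid
f_i\in F'^*\text{ algebraically dependent over }\C\bigr\rangle}.
$$

The theorem is conditional, and we prove no new unconditional case of the
amended conjecture. What we do show without hypotheses is that the generic
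point is needed. For $n\geq 3$ there are smooth rational varieties $U$ with
$H^n(U,\Q)=\Q(-n)$ on which the generator is motivic if and only if a
prescribed symbol in $K^M_{n-1}(\C)\otimes\Q$ is zero
(Proposition~\ref{prop-example}). So the theorem of \cite{Ch} does not extend
to higher degrees.

The categories of $m$-motives, and the idea of confronting them with generic
points, are due to Beilinson (\cite{Be2}, see also \cite{De}). The new step is
the use of a linear section to pass from $\Ext^0$ and $\Ext^1$ to all higher
extension groups. Section~\ref{section-t} follows known lines: the
construction of a $t$-structure from vanishing statements goes back to
Hanamura \cite{Ha}, and spreading out is used as in \cite{As}, \cite{Sa} and
\cite{Vo}.

\section{Motives and cycle classes}

\subsection{Realization}
Let $k$ be $\Qb\subset\C$ or $\C$, and let $DM(k)$ be Voevodsky's category of
geometric motives with rational coefficients (\cite{V}, \cite{MVW}). It is a
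rigid, idempotent complete, triangulated tensor category. For $X$ smooth we
write $h(X)$ for the dual of the motive of $X$, so that
$$
H^q_M(X,\Q(p))=\Hom(\Q(-p)[-q],h(X))\cong \CH^p(X,2p-q)\otimes\Q .
$$
The objects $h(Y)(c)$, with $Y$ smooth and projective and $c\in\Z$, generate
$DM(k)$ as a thick subcategory.

We use the Hodge realization $r:DM(k)\to D^b({\rm MHS})$. This is an exact
tensor functor lifting the Betti realization (\cite{Hu}; see \cite{CG} and
\cite{Tu} for versions lifting the functor of \cite{Ay}). Put
$H^j(M):=H^j(r(M))$. Then $H^j(h(X))=H^j(X,\Q)$, and $r$ induces cycle maps
$$
\bar c:\Hom(\Q,M)\to\Gamma(H^0(M)).
$$

\subsection{Function fields}
Let $F$ be the function field of a smooth connected complex variety. An
expression containing $h(F)$ stands for the direct limit of the same
expression with $h(V)$, where $V$ runs over the dense open subsets.

\subsubsection{}\label{sss-corr}
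Let $W$ be smooth. The group $\Hom(h(W),h(V))$ is the zeroth Zariski
hypercohomology of $V$ with values in the Suslin complex of $W$
\cite[Lectures~14 and~16]{MVW}. Its limit over $V$ is therefore a quotient of
the group of zero cycles on $W_F$. In other words, after shrinking $V$, every
morphism $h(W)\to h(V)$ is induced by a finite correspondence from $V$ to $W$.
A closed point $w$ of $W_F$ with residue field $F'$ acts on motivic cohomology
by $N_{F'/F}\circ w^*$.

\begin{definition}
We denote by $D^{q,p}(F)$ the subspace of $H^q_M(F,\Q(p))$ spanned by the
images of
$$
H^q_M(E,\Q(p))\to H^q_M(F',\Q(p))\xrightarrow{N_{F'/F}}H^q_M(F,\Q(p)),
$$
where $F'/F$ is finite and $\C\subset E\subset F'$ is a subfield with
$\trdeg_\C E<q$.
\end{definition}

Such a field $E$ has affine models of dimension $<q$, so $H^q(E,\Q)=0$.
Restrictions and norms are induced by morphisms of motives. Hence
\begin{equation}\label{eq-D}
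D^{q,p}(F)\subset\ker\bar c .
\end{equation}

\subsubsection{}\label{sss-lefschetz}
We will need the affine Lefschetz theorem \cite[Part~II]{GM}. If
$V\subset\A^N$ is smooth, closed and connected, and $W$ is a general linear
section of dimension $e$ with $0\leq e\leq\dim V$, then $W$ is smooth and
$H^j(V,\Q)\to H^j(W,\Q)$ is injective for all $j\leq e$.

\subsection{Classes which spread out}
Consider the schemes $S=\Spec A$, where $A\subset\C$ is a smooth finitely
generated $\Qb$-algebra. Let $s\in S(\C)$ be the point given by the inclusion,
and let $\pi:S\to\Spec\Qb$ be the structure map. We use the following facts
about the categories $DM(S)$ of constructible rational motives.
\begin{itemize}
\item $DM(\C)$ is the filtered colimit of the $DM(S)$ along the functors
$s^*$, and $\pi_*$ maps $DM(S)$ to $DM(\Qb)$ \cite{CD}.
\item The Betti realization $\mc N\mapsto\mc N_B$ is a tensor functor with
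values in constructible complexes, and it commutes with inverse and direct
images \cite{Ay}.
\end{itemize}
A \emph{model} of $M\in DM(\C)$ is an object $\mc N\in DM(S)$, together with
an isomorphism $s^*\mc N\cong M$, such that the cohomology sheaves of
$\mc N_B$ are local systems. Models of objects and of morphisms exist, and any
two agree after enlarging $A$. A model gives an action of $\pi_1(S(\C),s)$ on
$H^j(M)$.

\begin{definition}
A class in $\Gamma(H^j(M))$ \emph{spreads out} if it is monodromy invariant
for some model of $M$. These classes form a subspace $\Gs(H^j(M))$. For
$M\in DM(\Qb)$ we have $\Gs=\Gamma$, by taking $A=\Qb$.
\end{definition}

The subspace $\Gs$ is functorial and contains the image of $\bar c$. If a
morphism of motives is injective on $H^j$, then a Hodge class spreads out if
and only if its image does. A morphism of Hodge structures
$H^j(M)\to H^j(M')$, viewed as a class in $H^0(M^\vee\otimes M')$, spreads out
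if and only if it commutes with the monodromy of suitable models.

\section{Mixed motives and the conjectures over \texorpdfstring{$\Qb$}{Qbar}}
\label{section-t}

\subsection{The motivic \texorpdfstring{$t$}{t}-structure}

\begin{condition}\label{cond-T}
There is a bounded $t$-structure on $DM(k)$, with heart $\mc M$ and cohomology
functors $h^j$, which has the following properties. We write $h^j(X)$ for
$h^j(h(X))$.
\begin{enumerate}
\item The functor $r$ is $t$-exact and conservative.
\item For $Y$ smooth and projective, $h(Y)\cong\bigoplus_jh^j(Y)[-j]$, and the
objects $h^j(Y)$ are semisimple.
\end{enumerate}
\end{condition}

Beilinson has shown that a motivic $t$-structure has all these properties if
it exists \cite[\S1]{Be3}. By (1), the functor $H^0:\mc M\to{\rm MHS}$ is exact
and faithful, and the $t$-structure can be read off from the realization. In
particular, all objects of $\mc M$ have finite length, and $\mc M$ is stable
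under twists, tensor products and duals. For $A,B\in\mc M$ we set
$\Ext^a(A,B):=\Hom(A,B[a])$.

Let $\mc C\subset DM(k)$ consist of the direct summands of finite sums of
objects $h(Y)(c)[j]$, with $Y$ smooth and projective. This class is stable
under shifts, tensor products and duals. Let $\mc P\subset\mc C$ consist of
the objects $P$ such that $H^j(P)=0$ for $j\neq0$.

\begin{lemma}\label{lemma-t}
Suppose that $\bar c:\Hom(\Q,M)\to\Gs(H^0(M))$ is bijective for all
$M\in\mc C$ such that $H^j(M)=0$ for $j<0$.
\begin{enumerate}
\item The category $\mc P$ is semisimple abelian, and $\Hom(P,P'[j])=0$ for
$P,P'\in\mc P$ and $j<0$.
\item For $Y$ smooth and projective, $h(Y)$ is a direct sum of shifts of
objects of $\mc P$.
\item Condition~\ref{cond-T} holds, and every object of $\mc M$ is a successive
extension of objects of $\mc P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1). The hypothesis applied to $P^\vee\otimes P'[j]$ gives the vanishing.
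It also identifies $\End(P)$ with the algebra of those endomorphisms of the
Hodge structure $H^0(P)$ which spread out. The polarization of $H^j(Y,\Q)$
attached to an ample class is built from the cup product, the trace and the
Lefschetz operator. These come from morphisms of motives, so the polarization
is monodromy invariant for a suitable model. By restriction, the weight
components of $H^0(P)$ have invariant polarizations. Thus $\End(P)$ is stable
under the corresponding positive involution, and is a semisimple algebra.
Since $\mc P$ is idempotent complete, it is semisimple abelian
\cite[Lemma~2]{Ja2}.

For (2). We use Murre's method of producing idempotents \cite{Mu}. Let $Y$ be
connected of dimension $d$. Suppose that $a<d$ and that $R$ is a summand of
$h(Y)$ whose cohomology is $H^j(Y,\Q)$ for $a\leq j\leq 2d-a$, and zero
otherwise. It suffices to split off from $R$ two summands realizing the degrees
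$a$ and $2d-a$.

Put $e=d-a$ and $R^+=R(e)[2e]$. The $e$-th power of an ample class induces
$L:R\to R^+$, and $H^a(L)$ is bijective by the hard Lefschetz theorem. The
cohomology of $R^+$ lies in degrees $\leq a$, and that of $R$ in degrees
$\geq a$. The hypothesis therefore identifies $\Hom(R^+,R)$ with the morphisms
$H^a(R^+)\to H^a(R)$ which spread out. Let $\Lambda$ correspond to
$H^a(L)^{-1}$; then $\Lambda L\Lambda=\Lambda$. So $\Lambda L$ and $L\Lambda$
are idempotents, and they define summands $P[-a]$ and $P'[a-2d]$ of $R$ with
$P,P'\in\mc P$. By (1), the projection onto the second summand vanishes on the
first. Hence $P[-a]\oplus P'[a-2d]$ is a summand of $R$.

For (3). Let $\mc T$ be the triangulated subcategory generated by $\mc P$.
Consider a distinguished triangle
$$
P[a]\to E\to P'[b]\xrightarrow{\delta}P[a+1],\qquad P,P'\in\mc P,\quad a<b.
$$
If $b>a+1$ then $\delta=0$. If $b=a+1$ then $\delta$ is a shift of a morphism
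in the semisimple category $\mc P$. In both cases $E$ is the direct sum of an
object of $\mc P[b]$ and an object of $\mc P[a]$. By the octahedral axiom we
can thus sort successive extensions: every object of $\mc T$ has a finite
filtration with graded pieces $P_1[a_1],\dots,P_l[a_l]$, in this order, where
$a_1\geq\dots\geq a_l$.

Together with the vanishing in (1), this shows that the extension closures of
$\bigcup_{a\geq0}\mc P[a]$ and $\bigcup_{a\leq 0}\mc P[a]$ form a bounded
$t$-structure on $\mc T$, whose heart is the extension closure of $\mc P$. A
triangulated category with a bounded $t$-structure is idempotent complete
\cite{LC}. So $\mc T$ is thick, and $\mc T=DM(k)$ by (2).

The functor $r$ is $t$-exact. It kills no nonzero object of $\mc P$, hence
none of the heart, so it is conservative. Finally, let $P$ be simple in
$\mc P$. A nonzero subobject of $P$ in the heart contains a nonzero
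$P'\in\mc P$, and $P'\to P$ is then a split epimorphism. Thus $P$ is simple in
the heart, and the $h^j(Y)$ are semisimple.
\end{proof}

\subsection{From \texorpdfstring{$\Qb$ to $\C$}{Qbar to C}}

\begin{proposition}\label{prop-spread}
Assume {\rm (H)} and {\rm (R)}. Then Condition~\ref{cond-T} holds over $\C$,
and $\bar c:\Hom(\Q,A)\to\Gs(H^0(A))$ is bijective for all $A\in\mc M$.
\end{proposition}

\begin{proof}
We start with $k=\Qb$. Let $M\in\mc C$. The map $\bar c$ is surjective by (H),
because $H^q(Y,\Q)(p)$ has no nonzero Hodge classes for $q\neq 2p$. If
$H^{-1}(M)=0$ then $\Hom(\Q,r(M))=\Gamma(H^0(M))$, and $\bar c$ is injective
by (R). So Lemma~\ref{lemma-t} applies.

For $A$ in the heart, consider the following two statements:
\begin{itemize}
\item $\Hom(\Q,A)\to\Gamma(H^0(A))$ is bijective;
\item $\Ext^1(\Q,A)\to\Ext^1_{\rm MHS}(\Q,H^0(A))$ is injective.
\end{itemize}
They hold for $A\in\mc P$, the second one by (R). Their conjunction is stable
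under extensions, by a chase in the first six terms of the long exact
sequences. So they hold for all $A$. It follows that
\begin{equation}\label{eq-Qbar}
\Hom(\Q,M)=\Hom(\Q,h^0(M))=\Gamma(H^0(M))
\end{equation}
for every $M\in DM(\Qb)$ without cohomology in negative degrees.

Now let $M\in DM(\C)$ have no cohomology in negative degrees, and let $\mc N$
be a model over $S$. Then $\pi_*\mc N$ has no cohomology in negative degrees
either. Pulling back the counit $\pi^*\pi_*\mc N\to\mc N$ along $s$ gives a
morphism $(\pi_*\mc N)_\C\to M$. It induces an injective morphism of mixed
Hodge structures $H^0(\pi_*\mc N)\to H^0(M)$, whose image is the space of
monodromy invariants. By \eqref{eq-Qbar} and strictness,
$$
\Hom_{DM(S)}(\Q,\mc N)=\Hom(\Q,\pi_*\mc N)
=\Gamma(H^0(M))\cap H^0(M)^{\pi_1(S(\C),s)}.
$$
In the limit over $S$ we obtain $\Hom(\Q,M)=\Gs(H^0(M))$. It remains to apply
Lemma~\ref{lemma-t} with $k=\C$.
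\end{proof}

\section{The cycle map at the generic point}

From now on $k=\C$. In \S\S\ref{ss-m}--\ref{ss-kernel} we assume
Condition~\ref{cond-T} and nothing else.

\subsection{\texorpdfstring{$m$}{m}-motives}\label{ss-m}

\begin{definition}[cf.~\cite{Be2}]
For $m\in\Z$, let $\mc M_m$ be the Serre subcategory of $\mc M$ generated by
the objects $h^j(Y)(-c)$, where $Y$ is smooth and projective, $j,c\geq 0$, and
$j+c\leq m$.
\end{definition}

Thus $\mc M_m=0$ for $m<0$, and $\mc M_m(-c)\subset\mc M_{m+c}$ for $c\geq0$.

\begin{lemma}\label{lemma-level}
Let $U$ be smooth, and let $V\subset U$ be a dense open subset. Then
$h^q(U)\in\mc M_q$, and the kernel of $h^q(U)\to h^q(V)$ lies in
$\mc M_{q-1}$.
\end{lemma}

\begin{proof}
We use induction on $\dim U$. If $Z\subset U$ is smooth and closed of pure
codimension $c\geq1$, the Gysin triangle gives an exact sequence
$$
h^{q-2c}(Z)(-c)\to h^q(U)\to h^q(U\setminus Z)\to h^{q+1-2c}(Z)(-c).
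$$
By induction, the first term lies in $\mc M_{q-1}$ and the last one in
$\mc M_q$. One passes from $U$ to $V$ by finitely many such steps. So
$h^q(U)\to h^q(V)$ has kernel in $\mc M_{q-1}$ and cokernel in $\mc M_q$. In
particular, the property $h^q(U)\in\mc M_q$ depends only on the birational
class of $U$, and it holds for a smooth projective model.
\end{proof}

\begin{lemma}\label{lemma-dimension}
Let $F$ be a function field and $N\in\mc M_m$. Then $\Hom(N,h(F)[i])=0$ for
$i>m$.
\end{lemma}

\begin{proof}
We may assume that $N$ is simple. It is then a summand of some $h^j(Y)(-c)$
with $j+c\leq m$, where $Y$ is connected of dimension $d$. If $j>d$, the hard
Lefschetz theorem and conservativity give
$$
h^j(Y)(-c)\cong h^{2d-j}(Y)(-(c+j-d)),
$$
and $(2d-j)+(c+j-d)\leq m$. So we may assume $j\leq d$. If $j<d$, then
$h^j(Y)$ embeds into $h^j$ of a smooth linear section of dimension $j$. By
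semisimplicity we may therefore assume $j=d$.

Now $N$ is a summand of $h(Y)(-c)[d]$ with $d+c\leq m$. By Poincar\'e duality,
$$
\Hom(h(Y)(-c)[d],h(F)[i])=\CH^{d+c}(Y_F,d+2c-i)\otimes\Q .
$$
The elements of this group are represented by cycles of dimension $d+c-i$ over
$F$, and this number is negative.
\end{proof}

\subsection{Vanishing of the obstruction groups}

\begin{thm}\label{thm-vanishing}
Let $F$ be a function field and $N\in\mc M_m$. Then
$$
\Ext^a(N,h^q(F))=0\qquad\text{if }a+q>m.
$$
\end{thm}

\begin{proof}
We use induction on $q$, for all $F,N,m$ and $a$ at once. There is nothing to
prove for $q<0$. Since $\tau_{<q}h(V)$ is a successive extension of the objects
$h^j(V)[-j]$ with $0\leq j<q$, the induction hypothesis gives
\begin{equation}\label{eq-truncation}
\Hom(N,\tau_{<q}h(F)[i])=0\qquad\text{for }i>m.
\end{equation}

\emph{Step 1. The theorem holds if $a\leq1$ or if $\trdeg_\C F\leq q$.}
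Put $i=a+q$. Lemma~\ref{lemma-dimension} and \eqref{eq-truncation} show that
the last term of the exact sequence
$$
\Hom(N,\tau_{>q}h(F)[i-1])\to\Ext^a(N,h^q(F))\to\Hom(N,\tau_{\geq q}h(F)[i])
$$
is zero. If $a\leq 1$, the first term vanishes because
$\tau_{>q}h(V)[i-1]$ lies in degrees $\geq1$. If $\trdeg_\C F\leq q$, it
vanishes because $\tau_{>q}h(V)=0$ for affine $V$.

\emph{Step 2. Let $f:A\to B$ be a morphism in $\mc M$ with
$\ker f\in\mc M_{q-1}$ and $\coker f\in\mc M_q$. Then
$$
f^*:\Hom(B,h^q(F))\to\Hom(A,h^q(F))
$$
is surjective.} Indeed, $\Hom(\ker f,h^q(F))$ and
$\Ext^1(\coker f,h^q(F))$ both vanish by Step~1.

\emph{Step 3. The general case.} Suppose $\trdeg_\C F>q$, and let
$\epsilon\in\Ext^a(N,h^q(V))$ with $V$ affine. Choose a general linear section
$W\subset V$ of dimension $q$. Step~1 applies to the function fields of the
components of $W$. Hence there is a dense open subset $W'\subset W$ such that
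the restriction
$$
f:h^q(V)\to h^q(W)\to h^q(W')
$$
satisfies $f_*\epsilon=0$. The first arrow is a monomorphism by
\ref{sss-lefschetz}. Lemma~\ref{lemma-level} therefore shows that
$\ker f\in\mc M_{q-1}$ and $\coker f\in\mc M_q$. By Step~2 there is a dense
open subset $V'\subset V$ such that the restriction $h^q(V)\to h^q(V')$ factors
through $f$. Thus $\epsilon$ vanishes on $V'$.
\end{proof}

\begin{corollary}\label{cor-lift}
Let $V$ be smooth and connected, and let $\alpha:N\to h^q(V)$ be a morphism
with $N\in\mc M_q$. After shrinking $V$, there is a morphism $N[-q]\to h(V)$
which induces $\alpha$.
\end{corollary}

\begin{proof}
The obstruction to lifting $\alpha[-q]$ to $\tau_{\leq q}h(V)$ lies in the
group $\Hom(N,\tau_{<q}h(V)[q+1])$. It vanishes on a smaller open subset, by
\eqref{eq-truncation}.
\end{proof}

\subsection{The kernel of the cycle map}\label{ss-kernel}

\begin{proposition}\label{prop-kernel}
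Let $V$ be smooth, affine and connected, let $1\leq q\leq\dim V$, and let
$W\subset V$ be a general linear section of dimension $q-1$. There are a dense
open subset $V'\subset V$ and a finite correspondence $\gamma$ from $V'$ to $W$
such that
$$
\xi|_{V'}=\gamma^*(\xi|_W)
$$
for all $p$ and all $\xi\in H^q_M(V,\Q(p))$ with $\bar c(\xi)=0$.
\end{proposition}

\begin{proof}
Let $g$ be the composite $\tau_{<q}h(V)\to h(V)\to h(W)$, and let $C$ be its
cone. By \ref{sss-lefschetz}, all $h^j(g)$ are monomorphisms. So $h^j(C)$ is a
quotient of $h^j(W)$, and lies in $\mc M_j$. Lemma~\ref{lemma-dimension} gives
$\Hom(h^j(C),h(F)[j+1])=0$ for all $j$, where $F=\C(V)$. Hence
$\Hom(C,h(F)[1])=0$. For suitable $V'$, the natural morphism
$\tau_{<q}h(V)\to h(V')$ therefore factors as
$$
\tau_{<q}h(V)\xrightarrow{g}h(W)\to h(V').
$$
By \ref{sss-corr} we may assume that the second arrow is $\gamma^*$ for a
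finite correspondence $\gamma$.

A class $\xi:\Q(-p)[-q]\to h(V)$ factors through $\tau_{\leq q}h(V)$. If
$\bar c(\xi)=0$, the induced morphism $\Q(-p)\to h^q(V)$ is zero, because the
realization is faithful on $\mc M$. Then $\xi$ factors through
$\tau_{<q}h(V)$, and the formula follows.
\end{proof}

\begin{corollary}\label{cor-kernel}
The kernel of $\bar c$ on $H^q_M(F,\Q(p))$ is $D^{q,p}(F)$.
\end{corollary}

\begin{proof}
One inclusion is \eqref{eq-D}. If $q>\trdeg_\C F$, then $D^{q,p}(F)$ is the
whole group. If $q\leq 0$, the kernel is zero, since its elements factor
through $\tau_{<q}h(V)=0$. In the remaining cases, an element of the kernel is
represented by a class $\xi$ on an affine $V$ with $\bar c(\xi)=0$.
Proposition~\ref{prop-kernel} and \ref{sss-corr} give
$$
\xi=\sum_im_i\,N_{F_i/F}\,w_i^*(\xi|_W)\quad\text{in }H^q_M(F,\Q(p)),
$$
with $m_i\in\Q$, finite extensions $F_i/F$, and points $w_i\in W(F_i)$. Each
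$w_i$ factors through the residue field of a point of $W$, and this field has
transcendence degree $\leq q-1$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main-thm}
Let $F$ be a complex function field, $p\geq0$ and $q\in\Z$.
\begin{enumerate}
\item Assume {\rm (H)} and {\rm (R)}. There is an exact sequence
$$
0\to D^{q,p}(F)\to H^q_M(F,\Q(p))\xrightarrow{\bar c}
\Gs\bigl(H^q(F,\Q)(p)\bigr)\to 0.
$$
\item Assume that Condition~\ref{cond-T} holds over $\C$ and that
$H^0:\mc M\to{\rm MHS}$ is full. Then this sequence is exact with $\Gamma$ in
place of $\Gs$.
\end{enumerate}
\end{thm}

\begin{proof}
In view of Proposition~\ref{prop-spread}, Condition~\ref{cond-T} holds in both
cases. So the kernel of $\bar c$ is given by Corollary~\ref{cor-kernel}.

Let $\alpha\in\Gamma(H^q(V,\Q)(p))$, and suppose in case (1) that it spreads
out. We may assume $p\leq q$, because $H^q(V,\Q)$ has weights $\leq 2q$. The
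morphisms
$$
h^q(V)[-q]\leftarrow\tau_{\leq q}h(V)\to h(V)
$$
are bijective on $H^q$. So $\alpha$ is a Hodge class in the realization of
$h^q(V)(p)$, and in case (1) it spreads out as such. It is therefore induced by
a morphism $\Q(-p)\to h^q(V)$, by Proposition~\ref{prop-spread} in case (1) and
by fullness in case (2). Since $\Q(-p)\in\mc M_q$, Corollary~\ref{cor-lift}
lifts this morphism to $H^q_M(V,\Q(p))$ after shrinking $V$.
\end{proof}

\begin{remark}
Under (H) and (R), the amended conjecture is thus equivalent to the statement
that all Hodge classes at generic points spread out. The presentation in the
introduction is the case $p=q=n$ of (2), because the isomorphism
$K^M_n(F)\otimes\Q\cong H^n_M(F,\Q(n))$ respects restrictions and norms
\cite[Lecture~5]{MVW}.
\end{remark}

\subsection{Morphisms of Hodge structures}
Corollary~\ref{cor-lift} also applies to motives other than $\Q(-p)$. For
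$U=\G_m^n$ the following statement gives back the conjecture for $p=q=n$. For
$U=V$ it provides K\"unneth projectors at the generic point.

\begin{proposition}
Make the assumptions of Theorem~\ref{main-thm}{\rm(2)}. Let $U,V$ be smooth and
connected, and let $\varphi_j:H^j(U,\Q)\to H^j(V,\Q)$, for $j\geq 0$, be
morphisms of mixed Hodge structures. After shrinking $V$, there is a finite
correspondence from $V$ to $U$ which induces all the $\varphi_j$. The same
holds under {\rm (H)} and {\rm (R)} if the $\varphi_j$ spread out.
\end{proposition}

\begin{proof}
In both cases the $\varphi_j$ come from morphisms $h^j(U)\to h^j(V)$. By
induction on $q$ we construct a morphism $\tau_{\leq q}h(U)\to h(V)$ which
induces $\varphi_j$ for $j\leq q$, shrinking $V$ when necessary.

The obstruction to extending a morphism from $\tau_{<q}h(U)$ to
$\tau_{\leq q}h(U)$ lies in $\Hom(h^q(U),h(V)[q+1])$. It dies by
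Lemmas~\ref{lemma-level} and~\ref{lemma-dimension}. An extension induces some
$\psi:h^q(U)\to h^q(V)$. By Corollary~\ref{cor-lift}, $\varphi_q-\psi$ lifts to
$h^q(U)[-q]\to h(V)$. We compose this lift with
$\tau_{\leq q}h(U)\to h^q(U)[-q]$ and add it to the extension. After finitely
many steps we have a morphism $h(U)\to h(V)$, and \ref{sss-corr} applies.
\end{proof}

\subsection{Rational varieties}
No conjecture is assumed in this subsection. Let $n\geq3$, put $l=n-1$ and
$T=\G_m^l$, and let $a=(a_1,\dots,a_l)\in T(\C)$ have infinite order. Blow up
$\A^1\times T$ in the points $(0,a^j)$ for $j=0,\dots,l$, and remove the strict
transform of $\{0\}\times T$. The result is a smooth rational variety $U_a$ of
dimension $n$.

\begin{proposition}\label{prop-example}
We have $H^n(U_a,\Q)\cong\Q(-n)$. The cycle map
$$
H^n_M(U_a,\Q(n))\to\Gamma\bigl(H^n(U_a,\Q)(n)\bigr)
$$
is surjective if and only if $\{a_1,\dots,a_l\}=0$ in $K^M_l(\C)\otimes\Q$.
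\end{proposition}

\begin{proof}
Let $t,z_1,\dots,z_l$ be the coordinates on $\A^1\times T$. The complement of
$U^0=\G_m\times T$ in $U_a$ is a disjoint union of divisors $E_j\cong\A^l$. The
function $t$ has a simple zero along $E_j$, and the projection $U_a\to T$
contracts $E_j$ to $a^j$. Since $n\geq 3$, the groups $H^{n-2}(E_j,\Q)$ and
$H^{n-1}(E_j,\Q)$ vanish. The Gysin sequence gives
$H^n(U_a,\Q)\cong H^n(U^0,\Q)=\Q(-n)$.

Every element of $H^n_M(U^0,\Q(n))$ has the form $\sigma+\{t\}\cdot\theta$,
with $\sigma\in H^n_M(T,\Q(n))$ and
$$
\theta=\sum_{I\subset\{1,\dots,l\}}c_I\cdot z_I\in H^l_M(T,\Q(l)),\qquad
c_I\in K^M_{l-|I|}(\C)\otimes\Q .
$$
Here $z_I$ is the symbol of the $z_i$ with $i\in I$. Put
$c=c_{\{1,\dots,l\}}\in\Q$. The cycle class of our element is $c$ times the
class of $\{t,z_1,\dots,z_l\}$, which is a generator. By the localization
sequence, the element extends to $U_a$ if and only if its residues along all
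$E_j$ vanish. Up to sign, these are
$$
\theta(a^j)=\sum_Ij^{|I|}\,c_I\cdot a_I\ \in\
H^l_M(E_j,\Q(l))=K^M_l(\C)\otimes\Q .
$$
This is a polynomial in $j$ of degree $\leq l$, and the coefficient of $j^l$ is
$c\cdot\{a_1,\dots,a_l\}$. If it vanishes for $j=0,\dots,l$, then this
coefficient is zero. So $c\neq0$ forces $\{a_1,\dots,a_l\}=0$. Conversely, if
the symbol vanishes then $\{t,z_1,\dots,z_l\}$ extends to $U_a$.
\end{proof}

\begin{remark}
If the $a_i$ are algebraically independent over $\Q$, then the symbol has
nonzero image under $d\log$ in $\Omega^l_{\C/\Q}$, so the cycle map of $U_a$ is
not surjective. If they are algebraic, the symbol vanishes by \cite{Ga}, in
accordance with Saito's theorem.
\end{remark}

\begin{question}
Can one prove, without hypotheses, that the sequence of
Theorem~\ref{main-thm} is exact for $p=q=2$ and the function field of a single
surface with $p_g>0$?
\end{question}

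\end{document}
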